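\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\def\e{\varepsilon}
\def\p{\partial}
\def\R{\mathbb R}
\def\bB{\mathbb B}
\def\sB{\mathsf B}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cS{\mathcal S}

\begin{document}

\title[Local mollification under weakly small curvature concentration]{Local mollification of metrics with weakly small curvature concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the local Ricci flow smoothing theorem of Lee and Lee. The $L^{n/2}$ norm of the Riemann tensor is replaced by scaling invariant $L^p$ norms of the curvature and torsion of an arbitrary metric connection, so the Riemann tensor itself may be large and of either sign. The result holds for every $p>1$ and is false for $p=1$. We also give a necessary and sufficient condition, with dimensional constants, for a smoothing with the same estimates to exist. A compactness theorem and a topological gap theorem follow.
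\end{abstract}

\maketitle

\section{\bf Introduction}

A basic problem in Riemannian geometry is to decide how weak a curvature bound can be and still control the topology of a manifold. One approach is to run the Ricci flow $\p_tg=-2\Ric(g)$ for a definite time and so replace the metric by one of bounded geometry. For integral bounds this goes back to Yang \cite{Yang}. The scaling invariant quantity $\|\Rm\|_{L^{n/2}}$, called the curvature concentration, was studied by elliptic methods in \cite{Cheeger} and by Ricci flow in \cite{CCL,CHL,Martens,CM1}, always together with a pointwise curvature assumption.

Lee and Lee \cite[Theorem 1.1]{LL} removed the pointwise assumptions. They constructed a local Ricci flow from a Sobolev inequality, small curvature concentration, and the volume bound
\begin{equation}\label{eq:vol}
\Vol_{g_0}B_{g_0}(x,r)\le v_0r^n\qquad\text{for }0<r\le1.
\end{equation}
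Huang and Peng \cite{HP2} recently showed that \eqref{eq:vol} follows from the other two hypotheses.

There are two related groups of smoothing theorems. The first assumes that the negative part of the curvature is controlled \cite{ST2,BCW,LeeKato,LNN}. The second allows large curvature, but needs a background metric to which $g_0$ is uniformly bi-Lipschitz \cite{Simon,KL,LS,LeeLiu}; see also \cite{CM2}. We prove a local smoothing theorem which needs neither.

For a connection $D$ on the tangent bundle, let $\Rm^D$ and $\Tor^D$ be its curvature and torsion. We define the \emph{weak curvature concentration} of a ball by
\[
\cK_p(x,r):=\inf_D\Big(r^{-n}\int_{B_{g_0}(x,r)}\big(r^2|\Rm^D|+r|\Tor^D|\big)^p\,dV_{g_0}\Big)^{1/p},
\]
where $D$ runs over the smooth connections on $B_{g_0}(x,r)$ with $Dg_0=0$. Connections with small torsion are familiar from Ruh's work on almost flat manifolds \cite{Ruh}. The Levi-Civita connection gives
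\begin{equation}\label{eq:LC}
\cK_{n/2}(x,r)\le\|\Rm(g_0)\|_{L^{n/2}(B_{g_0}(x,r))}.
\end{equation}
We write $\Omega_r$ for the open $r$-neighborhood of a set $\Omega$ with respect to $g_0$. Two inner products are compared by the distance $\rho(g,g'):=\sup_{v\ne0}|\log(g(v,v)/g'(v,v))|$.

\begin{thm}\label{thm:main}
For $n\ge3$, $p>1$ and $C_s>0$ there are $\delta,\Lambda,T>0$, depending only on $n,p,C_s$, with the following property. Let $(M^n,g_0)$ be a Riemannian manifold and let $\Omega\subset M$ satisfy $\Omega_2\Subset M$. Suppose that $0<\e\le\delta$ and that for all $x\in\Omega_1$,
\begin{enumerate}
\item[(a)] $\|f\|_{L^{2n/(n-2)}}^2\le C_s\int(|\nabla f|^2+f^2)\,dV_{g_0}$ for all $f\in W^{1,2}_0(B_{g_0}(x,1))$;
\item[(b)] $\cK_p(x,r)\le\e$ for all $r\in(0,1]$.
\end{enumerate}
Then there is a smooth Ricci flow $g(t)$ on $\Omega_{1/2}\times[0,T]$ with $g(0)=g_0$ such that for all $(x,t)\in\Omega\times(0,T]$,
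\begin{enumerate}
\item $|\Rm(x,t)|\le\Lambda\e t^{-1}$;
\item $\inj_{g(t)}(x)\ge\sqrt t$;
\item $\displaystyle t^{-n/2}\int_{B_{g(t)}(x,\sqrt t)}\int_0^ts|\Rm(\cdot,s)|^2\,ds\,dV_{g(t)}\le(\Lambda\e)^2$;
\item $\displaystyle\fint_{B_{g(t)}(x,\sqrt t)}\exp\Big(\frac{\rho(g_0,g(t))}{\Lambda\e}\Big)\,dV_{g(t)}\le2$.
\end{enumerate}
If \eqref{eq:vol} also holds for $x\in\Omega_1$, then for $x,y\in\Omega$ with $d_{g_0}(x,y)\le\frac1{10}$ and $t\in[0,T]$,
\begin{equation}\label{eq:holder}
\tfrac12\,d_{g_0}(x,y)^{1+\Lambda\e}\le d_{g(t)}(x,y)\le C(n,v_0)\,d_{g_0}(x,y)^{1-\Lambda\e}.
\end{equation}
\end{thm}

The range of exponents is optimal: the theorem is false for $p=1$ (Proposition \ref{prop:sharp}). We do not know whether $p=1$ is admissible if $D$ is required to be the Levi-Civita connection.

By \eqref{eq:LC}, the hypotheses of \cite[Theorem 1.1]{LL} and \cite[Corollary 1.2]{HP2} imply ours with $p=n/2$. We recover their existence statement and their curvature, injectivity radius and distance estimates, without the error term $t^{2/n}$ in the curvature bound. Their $L^{n/2}$ and entropy bounds propagate initial bounds that are not available here; (3) and (4) take their place.

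\begin{rem}
On $\R^n$ let $g_0=e^{2f}dx^2$ with $f=\e k^{-1}\sin(kx_1)$ and $k$ large. The connection $\p+df\otimes\mathrm{Id}$ is metric and flat, so $\cK_p\le C\e$ for $r\le1$, uniformly in $k$. But the scalar curvature is below $-c\e k$ on a fixed fraction of every unit ball. Thus no smallness condition on $|\Rm|$, or on a negative part of $\Rm$, covers these metrics.

Another example is $g_0=(\sigma^2+|y|^2)^{\pm\e}dy^2+dz^2$ on $\R^2\times\R^{n-2}$, which develops a cone singularity in codimension two as $\sigma\to0$. Declaring the obvious orthonormal frame parallel gives $\cK_p\le C\e$ for $p<2$, uniformly in $\sigma$.
\end{rem}

Our second theorem determines which metrics can be mollified with the estimates (1)--(3). Let $\bB_r\subset\R^n$ be the ball of radius $r$ about $0$ and let $I$ be the Euclidean metric. Set
\[
\cO(x,r):=\inf_\phi\Big(\fint_{\bB_r}\big(|\phi^*g_0-I|+|(\phi^*g_0)^{-1}-I|\big)^{2n}\Big)^{1/2n},
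\]
where $\phi$ runs over the smooth embeddings $\overline{\bB}_r\to M$ with $\phi(0)=x$.

\begin{thm}\label{thm:iff}
There are $\delta,\Lambda,T>0$, depending only on $n\ge3$, with the following properties.
\begin{enumerate}
\item[(i)] Theorem \ref{thm:main} remains true if \textup{(a)} and \textup{(b)} are replaced by the single condition that $\cO(x,r)\le\e$ for all $r\in(0,1]$.
\item[(ii)] Conversely, suppose that $B_{g_0}(x,1)$ is relatively compact in the domain of a Ricci flow starting at $g_0$. Suppose that \textup{(1)--(3)} hold on $B_{g_0}(x,1)\times(0,S]$ with $\Lambda\e$ replaced by some $\eta\le\delta$. Then $\cO(x,r)\le\Lambda\eta$ whenever $4r^2\le\min\{S,T\}$.
\end{enumerate}
\end{thm}

Smallness of $\cO$ at all scales is an intrinsic BMO condition, and it does not force the charts to be uniformly bi-Lipschitz. Estimate (3) is the matching Carleson condition. The use of such norms in parabolic problems is due to Koch and Tataru \cite{KT}. Koch and Lamm \cite{KL} used them for the Ricci--DeTurck flow of $L^\infty$ perturbations of $\R^n$.

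We give two applications. The first generalizes \cite[Theorem 1.3]{LL}. It also gives the smooth structure on the regular set that was conjectured at the end of \cite[Section 4]{LL}.

\begin{thm}\label{thm:compact}
Let $(M_i^n,g_i)$, $n\ge3$, be closed manifolds of uniformly bounded diameter which satisfy \textup{(a)} and \eqref{eq:vol} at every point with fixed constants. Suppose that they carry metric connections $D_i$ with
\[
\sup_i\big(\|\Rm^{D_i}\|_{L^{n/2}(M_i)}+\|\Tor^{D_i}\|_{L^n(M_i)}\big)<\infty.
\]
Then a subsequence converges in the Gromov--Hausdorff sense to a compact space $X$. There is a finite set $\cS$ such that $X\setminus\cS$ is an $n$-manifold which admits a smooth structure.
\end{thm}

The second generalizes \cite[Theorem 1.4]{LL} and the topological part of \cite[Corollary 1.5]{HP2}.

\begin{thm}\label{thm:gap}
A complete connected non-compact manifold $(M^n,g_0)$, $n\ge3$, is diffeomorphic to $\R^n$ if one of the following holds.
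\begin{enumerate}
\item[(i)] $\|f\|^2_{L^{2n/(n-2)}}\le C_s\|\nabla f\|_{L^2}^2$ for all $f\in C_c^\infty(M)$, and for some $p>1$ we have $\cK_p(x,r)\le\delta(n,p,C_s)$ for all $x\in M$ and $r>0$.
\item[(ii)] $\cO(x,r)\le\delta(n)$ for all $x\in M$ and $r>0$.
\end{enumerate}
\end{thm}

The proof in \cite{LL} propagates the entropy and $\|\Rm\|_{L^{n/2}}$. We argue differently. Estimates (1)--(3) force $g_0$ to be close to $g(t)$ in $L^m$ for large $m$, and they allow us to linearize the flow with quadratic errors. Either hypothesis then shows that $g_0-g(t)$ is a Lie derivative to first order. Hence (1)--(3) improve themselves.

Section \ref{sec:apriori} contains this a priori estimate. Theorems \ref{thm:main} and \ref{thm:iff} are proved in Section \ref{sec:exist}, Theorem \ref{thm:compact} in Section \ref{sec:compact}, and Theorem \ref{thm:gap} in Section \ref{sec:gap}.

\section{\bf A priori estimates along the Ricci flow}\label{sec:apriori}

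Besides Shi's estimates \cite{Shi}, we use two standard facts. The first is the shrinking balls lemma \cite[Corollary 3.3]{ST1}. If $B_{g(0)}(x,r)$ is relatively compact and $|\Rm|\le\eta/t$ on it, with $\eta\le\eta(n)$, then
\begin{equation}\label{eq:shrink}
B_{g(t)}\big(x,r-\tfrac12\sqrt t\big)\subset B_{g(0)}(x,r).
\end{equation}
The second is from \cite{CGT}. If a relatively compact ball $B(x,r)$ has $|\Rm|\le r^{-2}$ and volume at least $vr^n$, then $\inj(x)\ge c(n,v)r$.

Let $g(t)$ be a Ricci flow on a manifold $N$, smooth up to $t=0$, and let $g_0=g(0)$. Write $dV_t=dV_{g(t)}$ and $\lambda\sB(y,t)=B_{g(t)}(y,\lambda\sqrt t)$. We call the flow \emph{$\eta$-regular at $(y,t)$} if $\sB(y,t)\Subset N$ and
\[
\inj_{g(t)}(y)\ge\sqrt t,\qquad t|\Rm(y,t)|\le\eta,\qquad
t^{-n/2}\int_{\sB(y,t)}\int_0^ts|\Rm|^2\,ds\,dV_t\le\eta^2.
\]

In Lemmas \ref{lma:square}--\ref{lma:rigid} we fix $K\ge1$ and assume that
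\begin{equation}\label{eq:H}
B_{g(1)}(x,100K)\Subset N\text{ and the flow is $\eta$-regular on }B_{g(1)}(x,100K)\times(0,1].
\end{equation}
Constants $C_n,c_n$ are dimensional. Constants $C$ may also depend on $K$ and on the Lebesgue exponents in use. We always take $\eta$ small in terms of these data.

We pull the flow back to $\bB_{100K}$ by the local diffeomorphism $\exp:=\exp_x^{g(1)}$. The pulled back flow is $\eta$-regular on $\bB_{98K}\times(0,1]$. Let $\p$ be the coordinate derivative and let $\Gamma(s)$ be the Christoffel symbols, regarded as a tensor. The norms of $\nabla^j\Rm$ and the norms $|\cdot|_g$ are taken with respect to the evolving metric. Other norms, and integrals with no specified measure, are Euclidean. On $\bB_{90K}$, for $0<s\le t\le1$,
\begin{equation}\label{eq:basic}
|g(1)-I|\le C_nK^2\eta,\quad|\p g(1)|+|\p^2g(1)|\le C\eta,\quad\rho(g(s),g(t))\le2n\eta\log(t/s).
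\end{equation}

Put $a(y,s):=\sum_{j=0}^2s^{1+j/2}|\nabla^j\Rm|(y,s)$. By Shi's estimates, $(\p_s-\Delta)\Rm=\Rm*\Rm$ is a linear system for $\Rm$ whose coefficients are controlled at scale $\sqrt s$. Interior estimates give
\begin{equation}\label{eq:interior}
a(y,s)^2\le C_n\int_{s/2}^s\fint_{\frac12\sB(y,s)}\sigma|\Rm(\cdot,\sigma)|^2\,dV_s\,d\sigma\le C_n\eta^2.
\end{equation}
We integrate $\p_s\Gamma=g^{-1}*\nabla\Ric$ and compare norms at different times by \eqref{eq:basic}. This gives
\begin{equation}\label{eq:Gamma}
\sqrt s\,|\Gamma(s)-\Gamma(t)|_{g(s)}\le C_n\int_s^t\Big(\frac s\sigma\Big)^{1/4}a(\cdot,\sigma)\frac{d\sigma}\sigma\le C_n\eta.
\end{equation}
Balls centered in $\bB_{30K}$ therefore have the following properties.
\begin{enumerate}
\item[(B1)] For $s\le t$ and $\lambda\le10$ we have $\lambda\sB(y,s)\subset\lambda\sB(y,t)$. The functions $\rho(g(s),g(t))$ and $\log(dV_s/dV_t)$ oscillate by at most $C_n\eta$ on $10\sB(y,s)$.
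\item[(B2)] On $10\sB(y,s)$, Lebesgue measure is within a factor $2$ of a constant multiple of $dV_s$. In particular $|10\sB(y,s)|\le C_n|\frac15\sB(y,s)|$.
\item[(B3)] Any family of balls $\lambda\sB(y,s)$, with $\lambda\le1$ fixed, has a disjoint subfamily $\{\lambda\sB(y_i,s_i)\}$ such that each member lies in some $5\lambda\sB(y_i,s_i)$ with $s\le2s_i$.
\end{enumerate}
Indeed, (B1) follows from \eqref{eq:basic} and \eqref{eq:Gamma}, using $g(t)$-parallel transport along $g(s)$-geodesics. It implies (B2). It also implies (B3), by Vitali's selection in dyadic ranges of $s$.

We first estimate the square function $\Sigma:=\big(\int_0^1(|\p g|_g^2+s|\p^2g|_g^2)\,ds\big)^{1/2}$.

\begin{lma}\label{lma:square}
We have $\sqrt s\,|\p g(s)|_g\le C\eta$ on $\bB_{10K}$, and $\|\Sigma\|_{L^m(\bB_{10K})}\le C\eta$ for each $m<\infty$.
\end{lma}

\begin{proof}
The first bound follows from \eqref{eq:basic} and \eqref{eq:Gamma}. Next, $\p_s\p\Gamma=g^{-1}*(\nabla^2\Ric+\Gamma*\nabla\Ric)$, so $|\p_s\p\Gamma|_g\le Cs^{-2}a$. Since $\p g=g*\Gamma$ and $\p^2g=g*(\p\Gamma+\Gamma*\Gamma)$, integration as in \eqref{eq:Gamma} gives
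\[
\sqrt s\,|\p g|_g+s|\p^2g|_g\le C\eta s^{1/4}+C\int_s^1\Big(\frac s\sigma\Big)^{1/4}a\,\frac{d\sigma}\sigma.
\]
Young's convolution inequality in $L^2(ds/s)$ yields $\Sigma^2\le C\eta^2+C\int_0^1a^2\,ds/s$.

We estimate the last term by duality. Let $b>1$, and let $f\ge0$ be supported in $\bB_{10K}$ with $\|f\|_{L^b}=1$. On $\bB_{12K}\times(0,1]$ put $d\mu=s|\Rm|^2dz\,ds$ and $F(z,s)=\fint_{\sB(z,s)}f$. By \eqref{eq:interior}, (B2) and Fubini's theorem,
\[
\int f\int_0^1a^2\,\frac{ds}s\,dz\le C\int F\,d\mu.
\]
Each ball $5\sB(y,s)$ is covered by $C_n$ balls $\sB(y',s)$. So regularity and (B2) give
\[
\mu\big(5\sB(y,s)\times(0,2s]\big)\le C\eta^2|\sB(y,s)|.
\]
Apply (B3) to the balls $\sB(z,s)$ with $F(z,s)>\lambda$. By Jensen's inequality,
\[
\mu\{F>\lambda\}\le C\eta^2\sum_i|\sB(z_i,s_i)|\le C\eta^2\min\{1,\lambda^{-b}\}.
\]
Hence $\int F\,d\mu\le C\eta^2$. As $b>1$ was arbitrary, the lemma follows.
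\end{proof}

The bound on $\rho$ in \eqref{eq:basic} degenerates as $s\to0$. The next lemma shows that on average it does not. Put
\[
\rho_t^*:=\sup_{0\le s\le t}\rho(g(s),g(t)),\qquad H:=\sup_{0\le s\le1}\big(|g(s)-I|+|g(s)^{-1}-I|\big).
\]

\begin{lma}\label{lma:JN}
Let $K\ge2$. Then $\fint_{\sB(y,1)}\exp\big(\rho_1^*/(C_n\eta)\big)\,dV_1\le2$ for $y\in\bB_{10K}$. Consequently $\|H\|_{L^1(\bB_{10K})}\le C_nK^{n+2}\eta$, and $\|H\|_{L^m(\bB_{10K})}\le C\eta$ if $\eta\le\eta(n,K,m)$.
\end{lma}

\begin{proof}
\emph{Step 1.} We claim that for $y\in Y:=\bB_{20K}$ and $0<t\le1$,
\begin{equation}\label{eq:BMO}
\fint_{2\sB(y,t)}\rho(g_0,g(t))\le C_n\eta.
\end{equation}
After rescaling, \eqref{eq:H} holds at $(y,t)$ with $K=1$. By (B2), it therefore suffices to treat the case $K=1$, $y=0$, $t=1$.

On positive definite matrices let $\Phi(g):=\log\frac{\tr g+\tr g^{-1}}{2n}$. Diagonalizing $g$ and writing $\rho=\rho(g,I)$, one finds
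\[
c_n\min\{\rho,\rho^2\}\le\Phi\le\rho^2,\qquad|d\Phi_g(k)|\le C_n\sqrt\Phi\,|k|_g,\qquad|d^2\Phi_g(k,k)|\le C_n|k|_g^2.
\]
Let $\psi$ be a cutoff equal to $1$ on $\bB_2$ and supported in $\bB_3$. By \eqref{eq:basic}, $|d\psi|_g^2\le C_ns^{-1/2}$. We use $\Ric_{ij}=\p_k\Gamma^k_{ij}-\p_i\Gamma^k_{kj}+\Gamma*\Gamma$ and integrate by parts. This gives
\[
\Big|\frac d{ds}\int\Phi(g)\psi^2\Big|\le C_n\int\big(|\p g|_g^2\psi^2+\sqrt\Phi\,|\p g|_g\,\psi|d\psi|_g\big)\le C_n\int_{\bB_3}|\p g|_g^2+\frac{C_n}{\sqrt s}\int\Phi(g)\psi^2.
\]
Gronwall's inequality, run backwards from $s=1$, and Lemma \ref{lma:square} give $\int_{\bB_2}\Phi(g_0)\le C_n\eta^2$. This implies \eqref{eq:BMO}.

\emph{Step 2.} We follow the argument of John and Nirenberg \cite{JN}. Let
\[
\beta(\lambda):=\sup_{y\in Y,\ 0<t\le1}\frac{|Y\cap\sB(y,t)\cap\{\rho_t^*>\lambda\}|}{|\sB(y,t)|}\le1.
\]
Fix $(y,t)$ and a large constant $A=A(n)$, and set $Z:=Y\cap\sB(y,t)\cap\{\rho^*_t>\lambda+2A\eta\}$. For $z\in Z$, let $s_z$ be the largest $s\le t$ with $\rho(g(s),g(t))(z)=A\eta$. By (B3), $Z$ is covered by balls $\sB_i=\sB(z_i,s_i)$, with $s_i=s_{z_i}$, such that the balls $\frac15\sB_i\subset2\sB(y,t)$ are disjoint.

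By (B1), $\rho(g(s),g(t))\le2A\eta$ on $\sB_i$ for all $s\in[s_i,t]$. Thus $\rho^*_{s_i}>\lambda$ on $Z\cap\sB_i$, and $|Z|\le\beta(\lambda)\sum_i|\sB_i|$.

On the other hand, (B1) and \eqref{eq:BMO} at $(z_i,s_i)$ show that the mean of $\rho(g_0,g(t))$ over $\frac15\sB_i$ is at least $(A-C_n)\eta\ge A\eta/2$. Then \eqref{eq:BMO} at $(y,t)$ gives $\sum_i|\sB_i|\le C_nA^{-1}|\sB(y,t)|$.

Hence $\beta(\lambda+2A\eta)\le\frac12\beta(\lambda)$ if $A$ is large. So $\beta(\lambda)\le2e^{-c_n\lambda/\eta}$, which proves the first assertion. The others follow because $H\le C_n\big(\exp(\rho_1^*+C_nK^2\eta)-1\big)$.
\end{proof}

We can now linearize the flow. Let $h(s):=g(s)-I$, and let $\Rm'$ and $\Ric'$ be the linearizations of $\Rm$ and $\Ric$ at $I$. They are second order operators with constant coefficients, and they annihilate $\mathcal L_XI=\p X+\p X^{\mathsf T}$ for every vector field $X$.

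\begin{lma}\label{lma:linear}
Let $K\ge4$. Let $k_0$ be a smooth symmetric tensor on $\bB_{3K}$ with $\Rm'(k_0)=\Rm'(h(0))$. Then
\[
|\Rm(x,1)|+\Big(\int_{\sB(x,1)}\int_0^1s|\Rm|^2\,ds\,dV_1\Big)^{1/2}\le C_ne^{-K}\eta+C\big(\eta^2+\|k_0\|_{L^2(\bB_{3K})}\big).
\]
\end{lma}

\begin{proof}
The coordinate formula for $\Ric$ gives $\p_sh=-2\Ric'(h)+E$, where
\[
E=\p E_1+E_0,\qquad E_1=(g^{-1}-I)*\p h,\qquad E_0=g^{-1}*g^{-1}*\p h*\p h.
\]
With $G:=(1+H)^3(H|\p^2h|+|\p h|^2)$ we have $|E|\le C_nG$ and $|\Rm|\le|\Rm'(h)|+C_nG$. Let $W:=(1+H)^4(\eta+H+\Sigma)$. Lemmas \ref{lma:square} and \ref{lma:JN} give $\|W\|_{L^4(\bB_{3K})}\le C\eta$ and the pointwise bounds
\begin{equation}\label{eq:errors}
\int_0^1\big(|E_1|^2+sG^2\big)\,ds\le CW^4,\qquad\int_0^1|E_0|\,ds+\sup_ss|E_0|\le CW^2.
\end{equation}
The tensor $-2\Ric'(h)-\Delta h$ has the form $\mathcal L_XI$, where $\Delta$ is now the Euclidean Laplacian. Hence
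\begin{equation}\label{eq:linRm}
(\p_s-\Delta)\Rm'(h)=\Rm'(E).
\end{equation}

Let $\psi$ be a cutoff equal to $1$ on $\bB_{2K}$ and supported in $\bB_{3K}$. On $\R^n\times[0,1]$ solve $(\p_s-\Delta)k=\psi E$ with $k(0)=\psi k_0$. Write $k=k_1+k_2$, where $k_2$ has source $\psi E_0$ and zero initial value.

In Duhamel's formula for $k_2(s)$, split the integral at $\sigma=s/2$. For $\sigma\le s/2$ the kernel of $e^{(s-\sigma)\Delta}$ is at most $2^{n/2}$ times that of $e^{s\Delta}$. So \eqref{eq:errors} gives $|k_2(s)|\le C\mathcal M(\psi W^2)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Therefore $\iint|k_2||\psi E_0|\le C\eta^4$. The source of $k_1$ is $\p(\psi E_1)-\p\psi*E_1$. The energy identities for $k_1$ and $k_2$ now yield
\[
\sup_s\|k(s)\|_{L^2}^2+\int_0^1\|\p k\|_{L^2}^2\,ds\le C\kappa^2,\qquad\kappa:=\eta^2+\|k_0\|_{L^2(\bB_{3K})}.
\]
We also have $\frac d{ds}\big(s\|\p k\|_{L^2}^2\big)+s\|\Delta k\|_{L^2}^2\le\|\p k\|_{L^2}^2+s\|\psi E\|_{L^2}^2$. Thus
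\begin{equation}\label{eq:k}
\int_0^1s\|\p^2k\|_{L^2}^2\,ds\le C\kappa^2.
\end{equation}

By \eqref{eq:linRm}, the tensor $\Rm'(h-k)$ solves the heat equation on $\bB_{2K}\times[0,1]$ and vanishes at $s=0$. Multiply it by a cutoff equal to $1$ on $\bB_K$ and supported in $\bB_{2K}$. Apply Duhamel's formula and integrate by parts to remove all derivatives from $h-k$. At distances at least $K/2$ and times at most $1$, the heat kernel and its first three derivatives are bounded by $C_ne^{-K^2/20}$. So on $\bB_1\times[0,1]$,
\[
|\Rm'(h-k)|\le C_ne^{-K^2/20}\int_0^1\int_{\bB_{2K}}|h-k|\le C_ne^{-K}\eta+C\kappa,
\]
where we used the $L^1$ bound for $H$ in Lemma \ref{lma:JN}. Together with \eqref{eq:errors} and \eqref{eq:k}, this bounds the integral in the statement. The bound on $|\Rm(x,1)|$ then follows from \eqref{eq:interior}.
\end{proof}

A small tensor $k_0$ will come from an almost isometric map to $\R^n$. We use the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}; see \cite[Section 2.4]{CS} for exponents other than $2$. It states that for $1<q<\infty$ and $u\in W^{1,q}(\bB_r,\R^n)$,
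\[
\min_{R\in SO(n)}\|\p u-R\|_{L^q}\le C(n,q)\,\|\operatorname{dist}(\p u,SO(n))\|_{L^q}.
\]

\begin{lma}\label{lma:rigid}
Let $1<q<2$ and $0<\gamma\le1$. Suppose that $u:\bB_{5K}\to\R^n$ is smooth, that $Q:\bB_{5K}\to SO(n)$ is measurable, and that
\begin{equation}\label{eq:u}
\|\p u-Qg_0^{1/2}\|_{L^q(\bB_{5K})}\le\gamma\eta.
\end{equation}
Then $\|u-\mathrm{id}\|_{W^{1,q}}\le C\eta$ after composing $u$ with a rigid motion. Moreover, there is a tensor $k_0$ as in Lemma \ref{lma:linear} with $\|k_0\|_{L^2(\bB_{3K})}\le C(\gamma+\eta)^\alpha\eta$, where $\alpha=\alpha(q)>0$.
\end{lma}

\begin{proof}
Write $h_0=h(0)$. Since $|g_0^{1/2}-I|\le|h_0|\le H$, the first assertion follows from Lemma \ref{lma:JN} and the rigidity estimate. With this normalization we also have $\|Q-I\|_{L^q}\le C\eta$.

Put $X=u-\mathrm{id}$. The identities $Q+Q^{\mathsf T}-2I=-(Q-I)^{\mathsf T}(Q-I)$ and $2(g_0^{1/2}-I)=h_0-(g_0^{1/2}-I)^2$ give
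\[
|h_0-\mathcal L_XI|\le C_n\big(|Q-I|^2+H^2+|\p u-Qg_0^{1/2}|\big).
\]
Let $q_1=\sqrt q$. As $Q$ is bounded, $|Q-I|^{2q_1}\le C|Q-I|^q$. Hence $\|h_0-\mathcal L_XI\|_{L^{q_1}}\le C(\gamma\eta+\eta^{q_1})$.

Let $\Pi$ be the Fourier multiplier $\hat k\mapsto P\hat kP$ on symmetric tensors, where $P=I-\xi\otimes\xi/|\xi|^2$. It is a polynomial in the Riesz transforms. So it is bounded on $L^m$ for $1<m<\infty$, and its kernel is smooth away from the origin. It annihilates Lie derivatives of $I$, and $\Rm'\circ\Pi=\Rm'$.

Take a cutoff $\psi$ equal to $1$ on $\bB_{4K}$ and supported in $\bB_{5K}$, and set
\[
k_0:=\Pi\big(\psi(h_0-\mathcal L_XI)\big)=\Pi(\psi h_0)+\Pi(X\otimes d\psi+d\psi\otimes X).
\]
Then $\Rm'(k_0)=\Rm'(h_0)$ on $\bB_{3K}$. The first expression gives $\|k_0\|_{L^{q_1}}\le C(\gamma+\eta^{q_1-1})\eta$. The second gives $\|k_0\|_{L^4(\bB_{3K})}\le C\eta$, because $d\psi$ vanishes on $\bB_{4K}$. Interpolation finishes the proof.
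\end{proof}

The following is the main estimate of this section.

\begin{prop}\label{prop:improve}
Given $\theta\in(0,1)$, there are $L\ge400$ and $\eta_0,c_0>0$ with the following property. Let $\eta\le\eta_0$, $\e\le c_0\eta$ and $L\sqrt t\le1$. Let $g(\cdot)$ be a Ricci flow on an open set $N\subset M$ with $g(0)=g_0$. Suppose that $B_{g_0}(x,L\sqrt t)\Subset N$ and that the flow is $\eta$-regular on $B_{g_0}(x,L\sqrt t)\times(0,t]$. Suppose also that either
\begin{enumerate}
\item[(I)] conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thm:main} hold at $x$, or
\item[(II)] $\cO(x,r)\le\e$ for all $r\le1$.
\end{enumerate}
Then the flow is $\theta\eta$-regular at $(x,t)$, and $\inj_{g(t)}(x)\ge\theta^{-1}\sqrt t$. The constants depend only on $n,\theta,p,C_s$ in case \textup{(I)}, and only on $n,\theta$ in case \textup{(II)}.
\end{prop}

\begin{proof}
Rescale so that $t=1$. Let $K\ge4$, to be fixed at the end, and let $L=C_1K$ for a large dimensional constant $C_1\ge102$. By \eqref{eq:shrink}, assumption \eqref{eq:H} holds and $\exp(\bB_{5K})\subset B_{g_0}(x,6K)$. Since $\inj_{g(1)}\ge1$, two points of $\bB_{5K}$ with the same image are at $g(1)$-distance at least $1$. So $\exp$ has multiplicity at most $C$ there. By Lemma \ref{lma:JN} and H\"older's inequality, for fixed exponents $1\le m<m'$ and any function $f$,
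\begin{equation}\label{eq:transfer}
\|(1+H)^2f\circ\exp\|_{L^m(\bB_{5K})}\le C\|f\|_{L^{m'}(B_{g_0}(x,6K),\,g_0)}.
\end{equation}
In each case we shall find a map satisfying \eqref{eq:u} with $\gamma=Cc_0$. We shall also prove $\inj_{g(1)}(x)\ge cK$, with $c$ independent of $K$.

\emph{Case \textup{(I)}.} Fix $1<q<q'<\min\{p,2\}$. Choose a connection $D$ on $B_{g_0}(x,6K)$ which almost attains $\cK_p(x,6K)$, and pull it back to $\bB:=\bB_{5K}$. In any $g_0$-orthonormal frame, its curvature forms $F$ and torsion forms $\Theta$ satisfy $\|F\|_{L^{q'}}+\|\Theta\|_{L^{q'}}\le C\e$, by \eqref{eq:transfer}.

For $w\in\bB$ and a two-form $\omega$, let
\[
(P_w\omega)_z:=\int_0^1\tau\,\omega_{w+\tau(z-w)}(z-w,\cdot)\,d\tau.
\]
For $f\ge0$, changing variables in $z$ when $\tau\ge\frac12$ and in $w$ when $\tau\le\frac12$ gives
\begin{equation}\label{eq:segment}
\int_\bB\int_\bB\int_0^1f(w+\tau(z-w))\,d\tau\,dz\,dw\le C\int_\bB f.
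\end{equation}
Let $\vartheta$ be a positively oriented $g_0$-orthonormal coframe which is $D$-parallel along the rays from $w$. In this radial gauge the connection form is $A=P_wF$. As $|F|$ does not depend on the frame, \eqref{eq:segment} lets us choose $w$ with $\|A\|_{L^{q'}}\le C\e$. The structure equation $d\vartheta=\Theta-A\wedge\vartheta$ and the bound $|\vartheta|\le C(1+H)$ give $\|d\vartheta\|_{L^q}\le C\e$.

By \eqref{eq:segment} again, $\|P_{w'}d\vartheta\|_{L^q}\le C\e$ for some $w'$. By the Poincar\'e lemma, $\vartheta-P_{w'}d\vartheta=du$ for a smooth map $u$. The matrix of $\vartheta$ is $Qg_0^{1/2}$ with $Q$ taking values in $SO(n)$. So \eqref{eq:u} holds.

For the injectivity radius, let $v(r):=r^{-n}\Vol_{g(1)}B_{g(1)}(x,r)$. Then $v\ge c_n$ on $[\frac12,1]$. For $1\le r\le K$, apply the Sobolev inequality of $g_0$ to $(r-d_{g(1)}(x,\cdot))_+$. After our rescaling, the coefficient of its zeroth order term is at most $K^{-2}$. By Lemma \ref{lma:JN}, replacing $g_0$ by $g(1)$ changes each integral by at most $C\eta$. For small $\eta$ we obtain
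\[
v(r)\ge c_nC_s^{-1}\,v(r/2)^{1-2/n}.
\]
By induction over dyadic radii, $v(K)\ge\min\{c_n,(c_n/C_s)^{n/2}\}$. Since $|\Rm(g(1))|\le\eta\le K^{-2}$, we get $\inj_{g(1)}(x)\ge c(n,C_s)K$ from \cite{CGT}.

\emph{Case \textup{(II)}.} Choose an embedding $\phi$ which almost attains $\cO(x,L)$, and let $u=\phi^{-1}$ on $U:=\phi(\bB_L)$. The distance from $du$ to the linear isometries $(T_yM,g_0)\to\R^n$ is at most $b\circ u$, where $b:=|\phi^*g_0-I|+|(\phi^*g_0)^{-1}-I|$. Moreover
\[
\int_U(b\circ u)^{3n/2}dV_0\le\int_{\bB_L}b^{3n/2}(1+b)^{n/2}\le C\e^{3n/2}.
\]
We keep the name $u$ for $u\circ\exp$. Since $n+1<3n/2$, inequality \eqref{eq:transfer} gives $\|\p u-Qg_0^{1/2}\|_{L^{n+1}}\le C\e$ on $\bB_{5K}\cap\exp^{-1}U$. Here $Q$ is the orthogonal factor in the polar decomposition of $\p u\,g_0^{-1/2}$.

Extend $f:=L-|u|$ by zero to $\bB_{5K}$. This function is Lipschitz, $f(0)=L$, and $\fint_{\bB_{5K}}|\p f|^{n+1}\le2$ when $\eta$ is small. Morrey's inequality gives $f\ge L-C_nK$, which is positive if $C_1$ is large. So $u$ is a local diffeomorphism defined on all of $\bB_{5K}$. After a reflection, $Q$ takes values in $SO(n)$, and \eqref{eq:u} holds with $q=3/2$.

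Suppose that $\exp z=\exp z'$ for distinct $z,z'\in\bB_K$. Then $u$ has the same $dV_1$-mean on $\frac14\sB(z,1)$ and on $\frac14\sB(z',1)$. The first assertion of Lemma \ref{lma:rigid} gives $|z-z'|\le\frac12+C\eta$. This is impossible, as these points are at $g(1)$-distance at least $1$. Hence $\inj_{g(1)}(x)\ge K$.

\emph{Conclusion.} By Lemmas \ref{lma:linear} and \ref{lma:rigid}, the flow is $\eta'$-regular at $(x,1)$, where
\[
\eta'=\big(C_ne^{-K}+C\eta_0+C(c_0+\eta_0)^\alpha\big)\eta.
\]
First choose $K$ with $C_ne^{-K}\le\theta/2$ and $cK\ge\theta^{-1}$. Then choose $c_0$ and $\eta_0$ small.
\end{proof}

\section{\bf Local smoothing by Ricci flow}\label{sec:exist}

As in \cite{LL}, we build the flow by the inductive scheme of Hochard \cite{Hochard} and Simon--Topping \cite{ST2}. We need an extension step in which the loss of domain does not grow as the curvature becomes small.

\begin{lma}\label{lma:extend}
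Suppose that $(N,\tilde g)$ satisfies $|\nabla^j\Rm|\le\eta\le c_n$ for $0\le j\le5$. Let $U$ be an open set whose $4$-neighborhood is relatively compact in $N$. Then there is a smooth Ricci flow on $U\times[0,1]$, starting at $\tilde g$, with $|\Rm|\le C_n\eta$.
\end{lma}

\begin{proof}
Take a smooth relatively compact domain containing that neighborhood. On it, solve the Ricci--DeTurck flow whose background metric, initial value and boundary value are all $\tilde g$. By \cite[Theorems 2.5 and 3.2]{Shi} and scaling, if $c_n$ is small the solution $\tilde g+w$ exists on $[0,1]$, and $|w|$ stays below any prescribed dimensional constant. The equation has the form
\[
\p_tw-(\tilde g+w)^{ab}\tilde\nabla_a\tilde\nabla_bw=\tilde\nabla w*\tilde\nabla w+O(\Rm(\tilde g)),
\]
with coefficients depending smoothly on $w$. Hence $(\p_t-(\tilde g+w)^{ab}\tilde\nabla_a\tilde\nabla_b)|w|^2\le C_n\eta|w|$. The maximum principle gives $|w|\le C_n\eta$.

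The interior estimates of \cite[Section 4]{Shi} bound the first three derivatives of $w$ by $C_n$ on the $3$-neighborhood of $U$. There $w$ solves a linear system with controlled coefficients, zero initial value, and a source of size $C_n\eta$. Schauder estimates give $\|w\|_{C^3}\le C_n\eta$ on the $2$-neighborhood. So the curvature and the DeTurck vector field are bounded by $C_n\eta$ there. Pulling back by the DeTurck diffeomorphisms gives the required flow on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:iff}(i)]
Let $\theta=\theta(n)$ be a small constant, fixed below. Take $L,\eta_0,c_0$ from Proposition \ref{prop:improve}; we are free to decrease $\eta_0$. Set
\[
\delta:=c_0\eta_0,\qquad\eta:=\e/c_0,\qquad L':=L+20+2\theta^{-1},\qquad T:=(100L')^{-2}.
\]
For a large integer $k_*$ and $0\le k\le k_*$, let $t_k:=2^{k-k_*}T$ and $r_k:=\frac9{10}-L'\sum_{j<k}\sqrt{t_j}\ge\frac45$. We prove by induction the statement
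\begin{quote}
$\mathcal P(k)$: there is a Ricci flow starting at $g_0$, defined on an open set containing $\Omega_{r_k}$, which is $\eta$-regular on $\Omega_{r_k}\times(0,t_k]$.
\end{quote}
Lemma \ref{lma:extend}, applied to a large multiple of $g_0$, gives a smooth flow on a neighborhood of $\overline{\Omega_1}$ for a short time. So $\mathcal P(0)$ holds if $k_*$ is large.

Assume $\mathcal P(k)$, and rescale the flow and the radii so that $t_k=1$. By Proposition \ref{prop:improve}, the flow is $\theta\eta$-regular on $\Omega_{r_k-L}\times(0,1]$, and $\inj_{g(1)}\ge\theta^{-1}$ there. By Shi's estimates, \eqref{eq:shrink} and Lemma \ref{lma:extend}, it extends smoothly to $\Omega_{r_k-L-10}\times[0,2]$, with $|\Rm|\le C_n\theta\eta$ for $t\in[1,2]$.

Let $y\in\Omega_{r_k-L'}$ and $t\in[1,2]$. The metrics $g(t)$ and $g(1)$ agree within a factor $2$. Cover $\sB(y,t)$ by $C_n$ balls $\sB(y',1)$. This gives
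\[
t^{-n/2}\int_{\sB(y,t)}\int_0^ts|\Rm|^2\,ds\,dV_t\le(C_n\theta\eta)^2.
\]
The ball $B_{g(t)}(y,\theta^{-1})$ has volume at least $c_n\theta^{-n}$, and its curvature is at most $\theta^2$ if $\eta_0$ is small. So $\inj_{g(t)}(y)\ge c_n\theta^{-1}$ by \cite{CGT}. Choosing $\theta$ with $C_n\theta\le1$ and $c_n\theta^{-1}\ge2$, we obtain $\mathcal P(k+1)$.

Statement $\mathcal P(k_*)$ gives (1)--(3) on $\Omega_{4/5}$. Lemma \ref{lma:JN} with $K=2$ then gives (4) on $\Omega_{1/2}$. In particular,
\begin{equation}\label{eq:lowervol}
\Vol_{g_0}\sB(y,t)\ge c_nt^{n/2}\qquad\text{for }(y,t)\in\Omega_{1/2}\times(0,T].
\end{equation}

For \eqref{eq:holder} we use a known counting argument; compare \cite[Section 2]{LT}. Let $d=d_{g_0}(x,y)$ and $s=\min\{t,d^2\}$. By \eqref{eq:shrink}, $d_{g(s)}(x,y)\ge d/2$.

Take a maximal disjoint family of balls $\sB(y_i,s)$ centered on a minimizing $g_0$-geodesic from $x$ to $y$. By \eqref{eq:shrink} they lie within $g_0$-distance $2\sqrt s$ of the geodesic. By \eqref{eq:vol} this region has volume at most $C_nv_0\,d\,s^{(n-1)/2}$. By \eqref{eq:lowervol} there are at most $C_nv_0d/\sqrt s$ balls. Their doubles cover the geodesic, so $d_{g(s)}(x,y)\le C_nv_0d$.

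Finally, between the times $s$ and $t$, lengths change by a factor of at most $(t/s)^{n\eta}\le d^{-2n\eta}$. This proves \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}(ii)]
Let $t=4r^2$. By \eqref{eq:shrink}, assumption \eqref{eq:H} holds with $K=2$ after rescaling $t$ to $1$. The map $\exp_x^{g(t)}$ embeds $\overline\bB_r$, and Lemma \ref{lma:JN} with $m=2n$ gives $\cO(x,r)\le C_n\eta$.
\end{proof}

We end this section by showing that the condition $p>1$ cannot be relaxed.

\begin{prop}\label{prop:sharp}
For $n\ge3$ and $\tau\in(0,\frac12)$, there is a metric $\hat g$ on $M=S^2\times\mathbb T^{n-2}$ which has volume at most $C_n$, satisfies \textup{(a)} with $C_s=C_n$, and has $\cK_1(x,r)\le C_n\tau$ for all $x\in M$ and $r\le1$. Consequently Theorem \ref{thm:main} is false for $p=1$.
\end{prop}

\begin{proof}
Let $g$ be the standard product metric and $\nabla$ its Levi-Civita connection. Its curvature is $\omega\otimes J$, where $\omega$ is the area form of $S^2$ and $J$ is a rotation of $TS^2$ by a right angle.

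Choose $\ell$ points of $S^2$ which become equidistributed as $\ell\to\infty$, and let $d$ be the distance to this set. We take $\ell$ large in terms of $\tau$, and then $\mu>0$ small in terms of $\ell$ and $\tau$. Choose a smooth function $\varphi:S^2\to[\log\tau,0]$ which equals $\log\tau$ near the points, vanishes on $\{d\ge\mu\}$, and satisfies $|\nabla\varphi|\le\mu/d$. Set $\hat g:=e^{2\varphi}g$.

\emph{The Sobolev inequality.} Integration by parts in polar coordinates about the points gives
\[
\int_{\{d\le\mu\}}d^{-1}|F|\,dV_g\le C(\ell)\|F\|_{W^{1,1}(g)}.
\]
For $F=e^{(n-1)\varphi}f$ it follows that $\|F\|_{W^{1,1}(g)}\le\|f\|_{W^{1,1}(\hat g)}+nC(\ell)\mu\|F\|_{W^{1,1}(g)}$. The last term can be absorbed. Thus
\[
\|f\|_{L^{n/(n-1)}(\hat g)}=\|F\|_{L^{n/(n-1)}(g)}\le C_n\|f\|_{W^{1,1}(\hat g)}.
\]
Applying this to $|f|^{2(n-1)/(n-2)}$ gives (a).

\emph{The bound on $\cK_1$.} For any one-form $\zeta$ on $S^2$, the connection $D=\nabla+d\varphi\otimes\mathrm{Id}+\zeta\otimes J$ is metric for $\hat g$. It satisfies
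\[
|\Rm^D|_{\hat g}\,dV_{\hat g}\le C_ne^{(n-2)\varphi}|\omega+d\zeta|_g\,dV_g,\qquad|\Tor^D|_{\hat g}\,dV_{\hat g}\le C_n(|\nabla\varphi|_g+|\zeta|_g)\,dV_g.
\]
Also $B_{\hat g}(x,r)\subset B_g(x,r/\tau)$. If $r\le\tau^n$, the choice $\zeta=0$ gives
\[
\cK_1(x,r)\le C_n(r^2\tau^{-n}+\ell\mu\tau^{1-n})\le C_n\tau.
\]

Suppose that $\tau^n\le r\le1$. Let $\omega'\ge0$ be a smooth two-form supported in $\{\varphi=\log\tau\}$, with mass $4\pi/\ell$ near each point. Let $\zeta$ be the coclosed solution of $d\zeta=\omega'-\omega$. The solution operator is compact from measures to $L^1$, and $\omega'$ is weakly close to $\omega$. So $\|\zeta\|_{L^1}$ is as small as we wish, and the torsion contributes at most $\tau$.

The ball $B_{\hat g}(x,r)$ projects into a disc in $S^2$ of radius $r+2\ell\mu\le2r$. This disc has $\omega'$-mass at most $C_nr^2$. The ball projects into a ball of radius $r/\tau$ in the torus. So the curvature contributes at most
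\[
C_nr^{2-n}\cdot r^2\,\tau^{n-2}\min\{1,r/\tau\}^{n-2}\le C_n\tau.
\]

\emph{Failure of the theorem.} Suppose that Theorem \ref{thm:main} held for $p=1$, and apply it with $\Omega=M$. The metrics $g(T)$ would have curvature $O(\tau)$ and injectivity radius at least $\sqrt T$. They would have bounded volume, since (4) implies \eqref{eq:lowervol}. By Shi's estimates and Cheeger--Gromov compactness, letting $\tau\to0$ would give a flat metric on $M$. This contradicts $\pi_2(M)\ne0$.
\end{proof}

\section{\bf Compactness under bounded curvature and torsion}\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We isolate the points of concentration as in \cite[Section 4]{LL}. The Sobolev inequality bounds the volume ratios from below; see for instance \cite[Section 2.2]{HP2}. Together with \eqref{eq:vol}, this gives uniform doubling. So a subsequence converges to a compact space $X$, and we realize the convergence inside one compact metric space.

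We may assume that the measures $m_i:=(|\Rm^{D_i}|^{n/2}+|\Tor^{D_i}|^n)\,dV_{g_i}$ converge weakly to a finite measure $m$. By \eqref{eq:vol} and H\"older's inequality, there is $\delta'>0$ such that $m_i(B(y,r))\le2\delta'$ with $r\le1$ implies $\cK_{n/2}(y,r)\le\delta$. Here $\delta$ is as in Theorem \ref{thm:main}, decreased so that $\Lambda\delta\le\frac12$. Let $\cS$ be the finite set of atoms of $m$ of mass at least $\delta'$.

Let $Y\subset X\setminus\cS$ be compact. There is $r\in(0,1]$ such that, for large $i$, we have $m_i(B(y,r))\le2\delta'$ for all $y\in M_i$ within distance $2r$ of $Y$. Rescale so that $r=1$. Apply Theorem \ref{thm:main} to the set of points of $M_i$ within distance $1$ of $Y$, and call the resulting flow $g_i(t)$.

For $y_i\to y\in Y$, consider the maps $\exp_{y_i}^{g_i(T)}:\bB_{\sqrt T/4}\to(M_i,d_{g_i})$. By (1), (2) and \eqref{eq:holder} they are uniformly bi-H\"older. Moreover, the image of any sub-ball contains a $g_i$-ball of definite radius about the image of its center. So a subsequence converges to a homeomorphism onto an open neighborhood of $y$ in $X$. Finitely many such charts cover $Y$. By Shi's estimates their transition maps converge smoothly along a subsequence. Hence $X\setminus\cS$ is a topological manifold, and each compact subset of it has a smoothable neighborhood.

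It remains to pass to all of $X\setminus\cS$. Every $3$-manifold is smoothable by Moise's theorem. Every non-compact connected $4$-manifold is smoothable by \cite{Quinn}, and compact components have just been treated.

Let $n\ge5$. By \cite[Essays IV and V]{KS}, an $n$-manifold is smoothable if and only if the classifying map of its stable tangent microbundle lifts from $BTOP$ to $BO$, and the homotopy groups of $TOP/O$ are finite. Now $X\setminus\cS$ is homotopy equivalent to an increasing union of finite complexes. Each of them maps into a smoothable open set. So over each of them, the set of vertical homotopy classes of lifts is non-empty and finite. The inverse limit of these sets is non-empty, and the homotopy extension property gives a global lift.
\end{proof}

\section{\bf Application to a topological gap theorem}\label{sec:gap}

We first obtain a long-time solution.

\begin{thm}\label{thm:immortal}
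Under either hypothesis of Theorem \ref{thm:gap}, there is a complete Ricci flow on $M\times[0,\infty)$ with $g(0)=g_0$, $|\Rm(g(t))|\le\Lambda\delta t^{-1}$ and $\inj(g(t))\ge\sqrt t$.
\end{thm}

\begin{proof}
Fix $x_0\in M$. The hypotheses are invariant under scaling. Apply Theorem \ref{thm:main} or Theorem \ref{thm:iff}(i) to $R^{-2}g_0$, with $\Omega$ the unit ball about $x_0$. Scaling back gives flows on $B_{g_0}(x_0,R)\times[0,TR^2]$ with the stated bounds.

By \cite[Corollary 3.2]{Chen}, a bound $|\Rm|\le C/t$ and a local bound on the initial curvature give a local curvature bound up to $t=0$. By Shi's estimates, the flows therefore subconverge locally smoothly as $R\to\infty$. The bounds pass to the limit, and the limit is complete by \eqref{eq:shrink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use the argument of \cite{HL,HP1}. Decrease $\delta$ so that $n\Lambda\delta\le\frac14$. Then the flow of Theorem \ref{thm:immortal} satisfies $g(t)\le t^{1/2}g(1)$ for $t\ge1$. So every compact set lies in $B_{g(t)}(x_0,\frac12\sqrt t)$ for large $t$. The closure of this ball is a smoothly embedded closed disc.

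Thus $M$ is a union of smooth closed discs, each contained in the interior of the next. By the disc theorem, a parametrization of each disc extends to a parametrization of the next by a larger concentric Euclidean disc. The union of these parametrizations is a diffeomorphism from $\R^n$ to $M$.
\end{proof}

\end{document}
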